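\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\dV}{\,\mathrm dV_g}
\newcommand{\dd}{\mathrm d}
\newcommand{\wh}{\widetilde h}
\newcommand{\Hz}{\overline H^1(\Sigma)^N}

\begin{document}

\title{Moser-Trudinger inequalities for singular Liouville systems\\ via the heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Battaglia's Moser-Trudinger inequality for singular Liouville systems on a closed surface. The argument includes the borderline values of the parameters, so it characterizes boundedness from below of the energy for every symmetric positive definite matrix.\\
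Blow-up analysis is replaced by an integration by parts along the heat flow and a completion of the square.
\end{abstract}

\section{Introduction}

Let $(\Sigma,g)$ be a closed connected surface of area $1$. The inequality of Moser \cite{mos} and Fontana \cite{fon} implies
\begin{equation}\label{mt}
\log\int_\Sigma e^u\dV-\int_\Sigma u\dV\le\frac1{16\pi}\int_\Sigma|\nabla u|^2\dV+C\qquad\forall\,u\in H^1(\Sigma),
\end{equation}
and this is the starting point of the variational theory of Liouville equations. Chen \cite{chen} and Troyanov \cite{tro} found the corresponding inequality for weights with power-type singularities, which arise from conical points and from vortices.

We are concerned with the version for systems. Fix a symmetric positive definite $N\times N$ matrix $A=(a_{ij})$ with inverse $(a^{ij})$, distinct points $p_1,\dots,p_M\in\Sigma$, numbers $\alpha_{im}>-1$ and smooth positive functions $h_i$. Let $G_p$ be the Green function of $-\Delta$ with pole $p$ and zero average, and put
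$$\wh_i:=h_i\,e^{-4\pi\sum_{m=1}^M\alpha_{im}G_{p_m}}.$$
For $\rho\in\R_{>0}^N$, the singular Liouville system
\begin{equation}\label{sys}
-\Delta u_i=\sum_{j=1}^Na_{ij}\rho_j\left(\frac{\wh_je^{u_j}}{\int_\Sigma\wh_je^{u_j}\dV}-1\right),\qquad i=1,\dots,N,
\end{equation}
is the Euler-Lagrange equation of
$$J_\rho(u):=\frac12\sum_{i,j=1}^Na^{ij}\int_\Sigma\nabla u_i\cdot\nabla u_j\dV-\sum_{i=1}^N\rho_i\left(\log\int_\Sigma\wh_ie^{u_i}\dV-\int_\Sigma u_i\dV\right).$$
Set $\alpha_i(p_m):=\alpha_{im}$, and $\alpha_i(x):=0$ at all other points. The behavior of $J_\rho$ is governed by
$$\Lambda_{\I,x}(\rho):=8\pi\sum_{i\in\I}(1+\alpha_i(x))\rho_i-\sum_{i,j\in\I}a_{ij}\rho_i\rho_j,\qquad\Lambda(\rho):=\min_{\emptyset\ne\I\subset\{1,\dots,N\},\ x\in\Sigma}\Lambda_{\I,x}(\rho).$$

In the absence of singularities, these polynomials appear in the works of Chipot, Shafrir and Wolansky \cite{csw} and Wang \cite{wang}. Shafrir and Wolansky \cite{sw1,sw2} obtained optimal inequalities for regular systems under sign conditions on the entries of $A$, working with the dual logarithmic Hardy-Littlewood-Sobolev inequality. The Toda system was treated by Jost and Wang \cite{jw} and, for $N=2$ with singularities, by Battaglia and Malchiodi \cite{bm}.

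The general case is due to Battaglia \cite[Theorem 1.1]{bat}: $J_\rho$ is bounded from below when $\Lambda(\rho)>0$ and is not when $\Lambda(\rho)<0$. His proof minimizes a perturbed functional, establishes a concentration-compactness alternative for the minimizers by means of the Brezis-Merle estimate, and excludes concentration by a Poho\v zaev identity. A second blow-up analysis, together with the inequality of Adimurthi and Sandeep \cite{as}, handles $\Lambda(\rho)=0$ when $a_{ij}\le0$ for $i\ne j$. For other matrices that case is left open in \cite{bat}, and we have not found it settled elsewhere in this generality.

We prove all these statements, and the remaining case, by one direct argument.

\begin{theorem}\label{main}
The functional $J_\rho$ is bounded from below on $H^1(\Sigma)^N$ if and only if $\Lambda(\rho)\ge0$.
\end{theorem}

The other two results of \cite{bat}, Corollary 1.2 and Theorem 1.3 there, follow in a few lines.

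\begin{corollary}\label{coer}
The restriction of $J_\rho$ to functions with zero average is coercive if and only if $\Lambda(\rho)>0$. In that case $J_\rho$ has a minimizer, which is a solution of \eqref{sys}.
\end{corollary}

\begin{corollary}\label{toda}
Let $a_{ij}\le0$ for $i\ne j$. Then $J_\rho$ is bounded from below if and only if $a_{ii}\rho_i\le8\pi\left(1+\min_{x\in\Sigma}\alpha_i(x)\right)$ for every $i$.
\end{corollary}

The idea is to replace $\log\int_\Sigma e^w\dV$ by the supremum of $\log t+(e^{t\Delta}w)(x)$ over points $x$ and times $t$. For fixed $(x,t)$ this expression is affine in $w$, so one can complete the square. What is left is an explicit function of $N$ points and $N$ times, which is an integral of sums of the numbers $\Lambda_{\I,x}(\rho)$, up to a bounded error. The cost of the replacement is only logarithmic, and the square absorbs it. The only analytic input for Theorem \ref{main} is the classical theory of the heat kernel; not even \eqref{mt} is used.

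Several ingredients have precedents. Completing the square is the duality used in \cite{csw,sw1}, restricted here to heat kernels. Attaching a center and a scale to a function is an idea of Malchiodi and Ruiz \cite{mr}, although their definition is different. Differentiating a convex integral along the heat flow is a standard semigroup technique \cite{bgl}, and grouping logarithmic charges scale by scale is familiar from the study of Coulomb gases and vortices. The estimate \eqref{width} below is modeled on the level set bound in Adams' lemma \cite[Lemma 1]{ada}.

Section \ref{prel} fixes the notation and recalls the facts we need on the heat kernel. Section \ref{tools} contains three lemmas, from which Theorem \ref{main} is deduced in Section \ref{proof}. The corollaries are proved in Section \ref{cors}.

\section{Notations and preliminaries}\label{prel}

We write $d$ for the distance on $\Sigma$, $\overline f$ for the average of $f$, and $\overline H^1(\Sigma)$ for the functions in $H^1(\Sigma)$ with $\overline f=0$. Adding constants to the $u_i$ does not change $J_\rho$, so we work in $\Hz$, with the scalar product
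$$\langle u,v\rangle:=\sum_{i,j=1}^Na^{ij}\int_\Sigma\nabla u_i\cdot\nabla v_j\dV,\qquad\|u\|^2:=\langle u,u\rangle.$$
Since $A$ is positive definite, $\|\cdot\|$ is equivalent to the usual norm. Unless otherwise stated, the constants $C$ and $O(1)$ depend only on $\Sigma,g,A,\rho,h_i,p_m,\alpha_{im}$.

Let $P_t=e^{t\Delta}$ be the heat semigroup and $H_t(x,y)$ its kernel. Each $H_t(x,\cdot)$ is a probability density, $P_t$ does not increase the Dirichlet integral, and $H_t\to1$ uniformly and exponentially fast as $t\to+\infty$. We use the first term of the Minakshisundaram-Pleijel expansion (\cite{mp}; see \cite[Chapter VI]{cha}). It says that there is $r_0>0$ such that, uniformly for $0<t\le2$ and with $d=d(x,y)$,
$$H_t(x,y)=\frac{1+O(d^2)}{4\pi t}e^{-d^2/4t}+O(1)\quad\text{if }d\le r_0,\qquad H_t(x,y)=O(1)\quad\text{if }d\ge r_0.$$
As $\frac{d^2}te^{-d^2/4t}$ is bounded, this gives
\begin{equation}\label{heat}
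H_t(x,y)=\frac1{4\pi t}e^{-d(x,y)^2/4t}+O(1)\qquad\forall\,x,y\in\Sigma,\ t\in(0,2].
\end{equation}

The regularized Green functions are
$$G_x^t:=\int_t^{+\infty}\big(H_s(x,\cdot)-1\big)\,\dd s,\qquad t\ge0,$$
so that $G_x^0=G_x$ and $P_sG_x^t=G_x^{s+t}$. For $t>0$ they are smooth, have zero average and satisfy $-\Delta G_x^t=H_t(x,\cdot)-1$. Hence
\begin{equation}\label{repr}
\|\Delta G_x^t\|_{L^1(\Sigma)}\le2,\qquad\int_\Sigma\nabla G_x^t\cdot\nabla f\dV=P_tf(x)\quad\forall\,f\in\overline H^1(\Sigma).
\end{equation}
By scaling, $\int_0^{+\infty}\big|e^{-d^2/4s}-\mathbf 1_{\{s>d^2\}}\big|\frac{\dd s}s$ is a finite number independent of $d>0$, and it vanishes for $d=0$. Therefore, integrating \eqref{heat} in time,
\begin{equation}\label{green}
G_x^t(y)=\frac1{4\pi}\log\frac1{\max\{t,d(x,y)^2\}}+O(1)\qquad\forall\,x,y\in\Sigma,\ t\in(0,2].
\end{equation}
The same formula holds for $t=0$ and $x\ne y$. In particular, $\log\wh_i\in L^1(\Sigma)$ and $\wh_i\in L^q(\Sigma)$ for some $q>1$.

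\section{A heat flow inequality and a reduced energy}\label{tools}

Our first lemma estimates an exponential integral by the maxima of the heat flow of the exponent.

\begin{lemma}\label{flow}
Let $w=v+f$, where $v\in H^1(\Sigma)$, $f\in L^1(\Sigma)$ and $\|\Delta P_tf\|_{L^1(\Sigma)}\le K$ for all $t>0$. Then
$$\int_\Sigma e^w\dV\le\left(1+2K+\int_\Sigma|\nabla v|^2\dV\right)\int_0^1e^{\max_\Sigma P_tw}\,\dd t.$$
\end{lemma}

\begin{proof}
Write $w_t,v_t,f_t$ for $P_tw,P_tv,P_tf$, and let $m(t):=\max_\Sigma w_t$. For $t>0$ we have
$$E(t):=-\frac{\dd}{\dd t}\int_\Sigma e^{w_t}\dV=\int_\Sigma e^{w_t}|\nabla w_t|^2\dV.$$
Split one factor $\nabla w_t$ as $\nabla v_t+\nabla f_t$ and integrate the second term by parts:
\begin{align*}
E(t)&=\int_\Sigma e^{w_t}\nabla w_t\cdot\nabla v_t\dV-\int_\Sigma e^{w_t}\Delta f_t\dV\\
&\le\frac12E(t)+e^{m(t)}\left(\frac12\int_\Sigma|\nabla v|^2\dV+K\right).
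\end{align*}
Thus $E(t)\le e^{m(t)}\left(2K+\int_\Sigma|\nabla v|^2\dV\right)$. Since $w_t\to w$ in $L^1(\Sigma)$ as $t\to0$, Fatou's lemma gives
$$\int_\Sigma e^w\dV\le\int_\Sigma e^{w_1}\dV+\int_0^1E(t)\,\dd t.$$
Finally, $m$ is non-increasing by the maximum principle, so $\int_\Sigma e^{w_1}\dV\le e^{m(1)}\le\int_0^1e^{m(t)}\dd t$.
\end{proof}

Next we complete the square. A \emph{configuration} is an $N$-tuple $z=((x_i,t_i))_{i=1}^N$ with $x_i\in\Sigma$ and $t_i\in(0,1]$. We associate with it a function $\varphi^z\in\Hz$ and a \emph{reduced energy} $W(z)$:
$$\varphi_i^z:=\sum_{j=1}^Na_{ij}\rho_jG_{x_j}^{t_j},\qquad W(z):=-\frac12\|\varphi^z\|^2-\sum_{i=1}^N\rho_i\left(\log t_i+\big(P_{t_i}\log\wh_i\big)(x_i)\right).$$
By \eqref{repr}, for every $u\in\Hz$,
\begin{equation}\label{norm}
\langle u,\varphi^z\rangle=\sum_{i=1}^N\rho_iP_{t_i}u_i(x_i),\qquad\|\varphi^z\|^2=\sum_{i,j=1}^Na_{ij}\rho_i\rho_jG_{x_j}^{t_i+t_j}(x_i).
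\end{equation}
The first of these formulas gives the identity
\begin{equation}\label{square}
\frac12\|u\|^2-\sum_{i=1}^N\rho_i\left(\log t_i+P_{t_i}\big(u_i+\log\wh_i\big)(x_i)\right)=\frac12\|u-\varphi^z\|^2+W(z).
\end{equation}
The second, together with \eqref{green} and $P_t\log\wh_i=-4\pi\sum_m\alpha_{im}G_{p_m}^t+O(1)$, gives
\begin{equation}\label{w}
\begin{split}
8\pi W(z)={}&8\pi\sum_{i=1}^N\rho_i\left(\log\frac1{t_i}+\sum_{m=1}^M\alpha_{im}\log\frac1{\max\{t_i,d(x_i,p_m)^2\}}\right)\\
&-\sum_{i,j=1}^Na_{ij}\rho_i\rho_j\log\frac1{\max\{t_i,t_j,d(x_i,x_j)^2\}}+O(1),
\end{split}
\end{equation}
uniformly in $z$. The hypothesis on $\Lambda$ enters only through the following lemma.

\begin{lemma}\label{cluster}
If $\Lambda(\rho)\ge0$, there is a constant $C_0$ such that $W(z)\ge-C_0$ for every configuration $z$.
\end{lemma}

\begin{proof}
Fix $\tau_0\in(0,1]$ such that $\tau_0\le d(p_m,p_{m'})^2$ whenever $m\ne m'$. Given $\tau\in(0,\tau_0)$, let $\mathcal A:=\{i:t_i<\tau\}$, and write $y\sim y'$ if $d(y,y')^2<\tau$. For positive $a$ in a bounded range,
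$$\log\frac1a=\int_0^{\tau_0}\mathbf 1_{\{a<\tau\}}\frac{\dd\tau}\tau+O(1).$$
Applying this to each logarithm in \eqref{w}, we get $8\pi W(z)=\int_0^{\tau_0}L(\tau)\frac{\dd\tau}\tau+O(1)$, where
$$L(\tau):=8\pi\sum_{i\in\mathcal A}\rho_i\Bigg(1+\sum_{m:\,p_m\sim x_i}\alpha_{im}\Bigg)-\sum_{i,j\in\mathcal A:\,x_i\sim x_j}a_{ij}\rho_i\rho_j.$$

Let $X:=\{x_1,\dots,x_N,p_1,\dots,p_M\}$. Call $\tau$ \emph{bad} if $\tau\le d(y,y')^2<4\tau$ for some $y,y'\in X$. The bad values have $\frac{\dd\tau}\tau$-measure at most $(N+M)^2\log4$, and $|L|\le C$, so their contribution to the integral is $O(1)$.

If $\tau$ is not bad, the triangle inequality shows that $\sim$ is an equivalence relation on $X$. Each class contains at most one of the points $p_m$, because $\tau<\tau_0$. So $L(\tau)$ is a sum, over the classes, of terms $\Lambda_{\I,x}(\rho)$. Here $\I$ is the set of $i\in\mathcal A$ with $x_i$ in the class, and $x$ is the singular point of the class, or any non-singular point if the class has none. Each term is non-negative (it is zero if $\I=\emptyset$), so $L(\tau)\ge0$.
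\end{proof}

The last lemma says that different times give distant functions.

\begin{lemma}\label{far}
Let $z'$ be obtained from $z$ by replacing its $i$-th entry $(x,t)$ with $(x',t')$. Then
$$\left|\log\frac t{t'}\right|\le C\left(1+\|\varphi^z-\varphi^{z'}\|^2\right).$$
\end{lemma}

\begin{proof}
The $k$-th component of $\varphi^z-\varphi^{z'}$ is $a_{ki}\rho_i\big(G_x^t-G_{x'}^{t'}\big)$. By \eqref{repr} and \eqref{green},
\begin{align*}
\|\varphi^z-\varphi^{z'}\|^2&=a_{ii}\rho_i^2\left(G_x^{2t}(x)+G_{x'}^{2t'}(x')-2G_x^{t+t'}(x')\right)\\
&\ge\frac{a_{ii}\rho_i^2}{4\pi}\log\frac{\max\{t,t'\}^2}{tt'}-C.
\end{align*}
The last logarithm equals $|\log(t/t')|$, and $a_{ii}>0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We begin with the inequality itself.

\begin{proof}[Proof that $J_\rho$ is bounded from below if $\Lambda(\rho)\ge0$]
Fix $u\in\Hz$; no constant $C$ below depends on $u$. Set
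$$w_i:=u_i+\log\wh_i,\qquad\Phi_i(t):=\log t+\max_\Sigma P_tw_i\qquad(0<t\le1),$$
and choose a maximum point $x_i(t)$ of $P_tw_i$. For $\mathbf t\in(0,1]^N$, let $\varphi^{\mathbf t}$ be the function associated with the configuration $((x_i(t_i),t_i))_{i=1}^N$. By \eqref{square} and Lemma \ref{cluster},
\begin{equation}\label{basic}
\frac12\|u-\varphi^{\mathbf t}\|^2\le\frac12\|u\|^2-\sum_{i=1}^N\rho_i\Phi_i(t_i)+C_0\qquad\forall\,\mathbf t\in(0,1]^N.
\end{equation}
The left-hand side is non-negative. Hence each $S_i:=\sup_{(0,1]}\Phi_i$ is finite, and
$$D:=\frac12\|u\|^2-\sum_{i=1}^N\rho_iS_i+C_0+1\ge1.$$
We claim that
\begin{equation}\label{claim}
\int_\Sigma\wh_ie^{u_i}\dV\le CD^2e^{S_i},\qquad i=1,\dots,N.
\end{equation}
This is enough, since it implies
$$J_\rho(u)\ge D-2\Bigg(\sum_{i=1}^N\rho_i\Bigg)\log D-C,$$
and the right-hand side is bounded from below for $D\ge1$.

To prove the claim, put $\delta_i:=S_i-\Phi_i\ge0$, so that \eqref{basic} reads
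$$\frac12\|u-\varphi^{\mathbf t}\|^2\le D-1+\sum_{j=1}^N\rho_j\delta_j(t_j).$$
Choose $\mathbf s\in(0,1]^N$ with $\sum_j\rho_j\delta_j(s_j)\le1$. If $\mathbf t$ is obtained from $\mathbf s$ by replacing $s_i$ with an arbitrary $t\in(0,1]$, then
\begin{equation}\label{close}
\|u-\varphi^{\mathbf s}\|^2\le2D,\qquad\|u-\varphi^{\mathbf t}\|^2\le2D+2\rho_i\delta_i(t).
\end{equation}
By the triangle inequality, Lemma \ref{far} and $D\ge1$, there is a constant $C_1$, independent of $u$ and $t$, such that
$$\left|\log\frac t{s_i}\right|\le C_1D\,(1+\delta_i(t)).$$
Substituting $\sigma=\log(t/s_i)$, we deduce
\begin{equation}\label{width}
\int_0^1e^{-\delta_i(t)}\frac{\dd t}t\le\int_\R e^{1-|\sigma|/(C_1D)}\,\dd\sigma=2eC_1D.
\end{equation}

Now apply Lemma \ref{flow} to $w_i=v+f$, with $v:=u_i-\varphi_i^{\mathbf s}$ and $f:=\varphi_i^{\mathbf s}+\log\wh_i$. By \eqref{close} we have $\int_\Sigma|\nabla v|^2\dV\le CD$. The function $f$ is $\log h_i$ plus a linear combination of the $G_{x_j(s_j)}^{s_j}$ and the $G_{p_m}$, so by \eqref{repr} we can take
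$$K=\|\Delta\log h_i\|_{L^1(\Sigma)}+2\sum_{j=1}^N|a_{ij}|\rho_j+8\pi\sum_{m=1}^M|\alpha_{im}|.$$
Therefore, using \eqref{width},
$$\int_\Sigma\wh_ie^{u_i}\dV\le CD\int_0^1e^{\Phi_i(t)}\frac{\dd t}t=CDe^{S_i}\int_0^1e^{-\delta_i(t)}\frac{\dd t}t\le CD^2e^{S_i},$$
which is \eqref{claim}.
\end{proof}

For the converse, the $\varphi^z$ serve as test functions.

\begin{proof}[Proof that $J_\rho$ is unbounded from below if $\Lambda(\rho)<0$]
For $w\in L^1(\Sigma)$ and $t\in(0,1]$, Jensen's inequality and \eqref{heat} give
$$e^{P_tw(x)}\le P_t(e^w)(x)\le\frac Ct\int_\Sigma e^w\dV.$$
We apply this to $w=\varphi_i^z+\log\wh_i$ at $(x_i,t_i)$ and use \eqref{square} with $u=\varphi^z$. This yields $J_\rho(\varphi^z)\le W(z)+C$ for every $z$.

Fix $\I$ and $x$ with $\Lambda_{\I,x}(\rho)=\Lambda(\rho)$. Let $z(t)$ be the configuration with $x_i=x$ for all $i$, $t_i=t$ for $i\in\I$, and $t_i=1$ for $i\notin\I$. By \eqref{w}, with a constant independent of $t$,
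\begin{equation}\label{test}
J_\rho\big(\varphi^{z(t)}\big)\le\frac{\Lambda(\rho)}{8\pi}\log\frac1t+C.
\end{equation}
If $\Lambda(\rho)<0$, this tends to $-\infty$ as $t\to0$.
\end{proof}

\section{Proof of Corollaries \ref{coer} and \ref{toda}}\label{cors}

\begin{proof}[Proof of Corollary \ref{coer}]
Estimate \eqref{test} holds whatever the sign of $\Lambda(\rho)$. By \eqref{norm} and \eqref{green},
$$\big\|\varphi^{z(t)}\big\|^2=\frac1{4\pi}\Bigg(\sum_{i,j\in\I}a_{ij}\rho_i\rho_j\Bigg)\log\frac1t+O(1)\underset{t\to0}\longrightarrow+\infty.$$
So $J_\rho$ is not coercive if $\Lambda(\rho)\le0$.

If $\Lambda(\rho)>0$, then $\Lambda((1+\varepsilon)\rho)>0$ for some $\varepsilon>0$, because $\Lambda$ is the minimum of finitely many polynomials. As in \cite{bat}, coercivity follows from Theorem \ref{main} and the identity
$$(1+\varepsilon)J_\rho(u)=J_{(1+\varepsilon)\rho}(u)+\frac\varepsilon2\|u\|^2.$$
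A minimizing sequence $u^n\in\Hz$ then has a subsequence converging weakly and almost everywhere to some $u$. Inequality \eqref{mt}, which is the case $N=1$, $M=0$ of Theorem \ref{main}, shows that $e^{u_i^n}$ is bounded in every $L^p(\Sigma)$ with $p<\infty$. Hence it converges to $e^{u_i}$ in all these spaces. Since $\wh_i\in L^q(\Sigma)$ for some $q>1$, the integrals $\int_\Sigma\wh_ie^{u_i^n}\dV$ converge to $\int_\Sigma\wh_ie^{u_i}\dV$. By weak lower semicontinuity of the norm, $u$ is a minimizer, and so it solves \eqref{sys}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{toda}]
The sign condition gives $\Lambda_{\I,x}(\rho)\ge\sum_{i\in\I}\Lambda_{\{i\},x}(\rho)$. Thus $\Lambda(\rho)\ge0$ if and only if
$$\Lambda_{\{i\},x}(\rho)=\rho_i\big(8\pi(1+\alpha_i(x))-a_{ii}\rho_i\big)\ge0$$
for all $i$ and $x$, and Theorem \ref{main} applies.
\end{proof}

\begin{thebibliography}{99}

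\bibitem{ada} D.~R. Adams. A sharp inequality of J.~Moser for higher order derivatives. \emph{Ann. of Math. (2)}, 128:385--398, 1988.

\bibitem{as} Adimurthi and K.~Sandeep. A singular Moser-Trudinger embedding and its applications. \emph{NoDEA Nonlinear Differential Equations Appl.}, 13:585--603, 2007.

\bibitem{bgl} D.~Bakry, I.~Gentil, and M.~Ledoux. \emph{Analysis and geometry of Markov diffusion operators}. Springer, 2014.

\bibitem{bat} L.~Battaglia. Moser-Trudinger inequalities for singular Liouville systems. \emph{Math. Z.}, 282:1169--1190, 2016. arXiv:1410.4994.

\bibitem{bm} L.~Battaglia and A.~Malchiodi. A Moser-Trudinger inequality for the singular Toda system. \emph{Bull. Inst. Math. Acad. Sin. (N.S.)}, 9:1--23, 2014.

\bibitem{cha} I.~Chavel. \emph{Eigenvalues in Riemannian geometry}. Academic Press, 1984.

\bibitem{chen} W.~X. Chen. A Trudinger inequality on surfaces with conical singularities. \emph{Proc. Amer. Math. Soc.}, 108:821--832, 1990.

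\bibitem{csw} M.~Chipot, I.~Shafrir, and G.~Wolansky. On the solutions of Liouville systems. \emph{J. Differential Equations}, 140:59--105, 1997.

\bibitem{fon} L.~Fontana. Sharp borderline Sobolev inequalities on compact Riemannian manifolds. \emph{Comment. Math. Helv.}, 68:415--454, 1993.

\bibitem{jw} J.~Jost and G.~Wang. Analytic aspects of the Toda system. I. A Moser-Trudinger inequality. \emph{Comm. Pure Appl. Math.}, 54:1289--1319, 2001.

\bibitem{mr} A.~Malchiodi and D.~Ruiz. New improved Moser-Trudinger inequalities and singular Liouville equations on compact surfaces. \emph{Geom. Funct. Anal.}, 21:1196--1217, 2011.

\bibitem{mp} S.~Minakshisundaram and \AA.~Pleijel. Some properties of the eigenfunctions of the Laplace-operator on Riemannian manifolds. \emph{Canad. J. Math.}, 1:242--256, 1949.

\bibitem{mos} J.~Moser. A sharp form of an inequality by N.~Trudinger. \emph{Indiana Univ. Math. J.}, 20:1077--1092, 1970/71.

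\bibitem{sw1} I.~Shafrir and G.~Wolansky. Moser-Trudinger and logarithmic HLS inequalities for systems. \emph{J. Eur. Math. Soc.}, 7:413--448, 2005.

\bibitem{sw2} I.~Shafrir and G.~Wolansky. The logarithmic HLS inequality for systems on compact manifolds. \emph{J. Funct. Anal.}, 227:200--226, 2005.

\bibitem{tro} M.~Troyanov. Prescribing curvature on compact surfaces with conical singularities. \emph{Trans. Amer. Math. Soc.}, 324:793--821, 1991.

\bibitem{wang} G.~Wang. Moser-Trudinger inequalities and Liouville systems. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 328:895--900, 1999.

\end{thebibliography}

\end{document}
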